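\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\def\cA{\mathcal{A}}
\def\cI{\mathcal{I}}
\def\cS{\mathcal{S}}
\def\ee{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Dominated Splittings and the Number of Coexisting Attractors for Almost Every Dissipative Border-Collision Normal Form.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The two-dimensional border-collision normal form can have infinitely many attractors, and proofs that it exhibits robust chaos rest on invariant cones that are constructed case by case. This paper describes the dynamics at typical parameter values throughout the region where the map preserves orientation and contracts area. On an open, dense set of full measure, the bounded orbits admit a dominated splitting once the basins of finitely many stable periodic solutions are removed. Thus invariant cone fields typically exist, and there are no persistent tangencies of the kind behind the Newhouse phenomenon. At almost every parameter point, the Lyapunov exponents of any infinite sequence of distinct attractors must tend to zero. Moreover, either the map is uniformly hyperbolic with finitely many attractors, or it has an aperiodic invariant measure with zero exponent and zero entropy. The second alternative is not ruled out. The dissipation may be arbitrarily weak, and the traces are unrestricted.
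\end{abstract}

\section{Introduction}
\label{sec:intro}

When a fixed point of a continuous, piecewise-smooth planar map meets a switching manifold, the nearby dynamics is governed to leading order by the border-collision normal form \cite{NuYo92,DiBu08},
\begin{equation}
f(z) = \begin{cases} f^L(z), & x \le 0, \\ f^R(z), & x \ge 0, \end{cases}
\qquad f^J(z) = A_J z + \mu e_1, \qquad
A_J = \begin{bmatrix} \tau_J & 1 \\ -\delta_J & 0 \end{bmatrix}.
\label{eq:f}
\end{equation}
Here $z = (x,y)$, $J \in \{L,R\}$, and $e_1, e_2$ is the standard basis. We write $\Sigma$ for the switching line $x=0$. Throughout, $\mu \ne 0$ is fixed and $\delta_L, \delta_R > 0$. Then $f$ is an orientation-preserving homeomorphism, as is usual for a Poincar\'e map. If also $\delta_L,\delta_R<1$, it contracts area.

Simpson \cite{Si14} discovered that (\ref{eq:f}) can have infinitely many stable periodic solutions. They accumulate on a subsumed homoclinic connection, where a branch of an unstable manifold lies inside a stable manifold. These connections have since been studied in any dimension \cite{SiTu17} and unfolded in several ways \cite{Si14b,Si20,SiAv25}. Any finite number of chaotic attractors can also coexist \cite{Si24}. These works concern neighborhoods of special parameter points. They leave open how abundant such points are, and what happens elsewhere.

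A second body of work concerns robust chaos \cite{BaYo98}. Starting with Misiurewicz's study of the Lozi map \cite{Mi80}, the proofs proceed by exhibiting an invariant cone of tangent vectors. This has been done analytically in explicit parameter regions \cite{GlSi21,Ku22,GhMc23}, and by computer for induced maps \cite{GlSi22}. To our knowledge no result says that such cones exist in general.

For smooth area-contracting maps they do not. Newhouse \cite{Ne79} showed that tangencies between stable and unstable manifolds persist on open sets of maps, in which a residual set has infinitely many sinks. Palis \cite{Pa00} conjectured that nevertheless almost every member of a typical family has finitely many attractors.

The aim here is to show that the area-contracting normal form has no persistent tangencies. For an open, dense, full measure set of parameter values with $0<\delta_L,\delta_R<1$, all bounded orbits outside the basins of finitely many sinks carry a dominated splitting, which is equivalent to a strictly invariant cone field. We deduce the finiteness of the number of attractors, except for a possible accumulation of attractors whose Lyapunov exponents tend to zero. For arbitrary $\delta_L,\delta_R>0$ the same conclusions hold almost surely on every invariant set along which area is contracted.

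The proof compares two rates. Consider an orbit along which the normalized matrices $A_J/\sqrt{\delta_J}$ stretch a vector by $e^h$ and then shrink it back. For a given itinerary this confines $\tau_L$ and $\tau_R$, varied together, to a set of length about $e^{-2h}$. On the other hand there are only about $e^{2G}$ itineraries along which the matrices $A_J$ themselves stretch by at most $e^G$. Dissipation makes $G$ smaller than $h$, so such events are summably rare.

Several ingredients have known ancestors. Excluding tangencies by a dimension count goes back to Palis and Takens \cite{PaTa87}, who treated a fixed thin horseshoe. Moreira \cite{Mo11} removed tangencies of arbitrary horseshoes by $C^1$ perturbation. The bound $e^{-2h}$ is the Sturm monotonicity familiar from Schr\"odinger cocycles \cite{AvKr15}; see \cite{AvBo10,Zh15} for cocycles taking finitely many values. The bound $e^{2G}$ is a finite-time relative of Ruelle's inequality \cite{Ru78}, and the subexponential effect of cutting by $\Sigma$ is exploited in \cite{Bu09}. Our use of almost additivity resembles the avalanche principle \cite{GoSc01}. What is new is a count that is uniform over the parameter-dependent set of all itineraries, and an induction on scales that needs no hyperbolicity to start from.

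Notation and basic lemmas are collected in \S\ref{sec:basic}, and the main results are stated in \S\ref{sec:main}. The two rates are estimated in \S\ref{sec:count}. In \S\ref{sec:additive} they are shown to force logarithms of matrix norms to be almost additive. This yields domination in \S\ref{sec:dom} and the bound on attractors in \S\ref{sec:attr}. Open problems are listed in \S\ref{sec:conc}.

\section{Itineraries and invariant measures}
\label{sec:basic}

Let $w = w_0 \cdots w_{n-1}$ be a word in $L$ and $R$, of length $|w|=n$, and write $w[i,j) = w_i \cdots w_{j-1}$. Put
\[
M_w = A_{w_{n-1}} \cdots A_{w_0}, \qquad B_w = M_w/\sqrt{\det M_w}, \qquad \ell(w) = \log \|B_w\| \ge 0,
\]
where norms are Euclidean and the empty word gives the identity. An orbit $z_i = (x_i,y_i)$ {\em follows} $w$ if $z_{i+1} = f^{w_i}(z_i)$ for $0\le i<n$. It is {\em $\ee$-admissible} if $x_i \le \ee$ whenever $w_i = L$, and $x_i \ge -\ee$ whenever $w_i = R$. If this holds with $\ee=0$, the orbit is {\em admissible} and $w$ is an {\em itinerary} of $z_0$. The same terms are used for bi-infinite sequences $\cS$, whose $i^{\rm th}$ left shift is denoted $\cS^{(i)}$.

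We vary the parameters along the lines
\begin{equation}
\tau_L = t, \qquad \tau_R = t + \Delta,
\label{eq:line}
\end{equation}
with $\delta_L$, $\delta_R$ and $\Delta$ fixed.

\begin{lemma}[Three visits]
Let $0<a<b$ and let $w$ have length $b$. There is a monic polynomial $p_{a,b}(t)$ of degree $b-2$, depending on $w$, such that every orbit following $w$ satisfies
\[
|\mu\, p_{a,b}(t)| \le C^b \max \left( |x_0|, |x_a|, |x_b| \right).
\]
The constant $C$ is independent of $a$, $b$ and $w$, and uniform for $t$ in a bounded interval.
\label{le:three}
\end{lemma}

\begin{proof}
Abbreviate $\tau_j = \tau_{w_j}$ and $\delta_j = \delta_{w_j}$. Then $x_{j+1} = \tau_j x_j - \delta_{j-1} x_{j-1} + \mu$ for $j \ge 1$. Write $x_j = P_j x_0 + Q_j y_0 + W_j \mu$, so that $Q_0=W_0=0$ and $Q_1=W_1=1$. For $j \ge 1$, $Q_j$ is monic in $t$ of degree $j-1$. Put $p_{a,j} = Q_a W_j - Q_j W_a$. Then
\[
\mu\, p_{a,b} = Q_a x_b - Q_b x_a - (Q_a P_b - Q_b P_a) x_0 ,
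\]
which gives the inequality. Also
\[
p_{a,j+1} = \tau_j p_{a,j} - \delta_{j-1} p_{a,j-1} + Q_a .
\]
With $j=a$ this reads $p_{a,a+1} = \delta_{a-1} p_{a-1,a} + Q_a$. Since $p_{0,1}=0$, it follows that $p_{a,a+1}$ is monic of degree $a-1$. Each further step in $j$ keeps the polynomial monic and raises its degree by one.
\end{proof}

Call a parameter point {\em generic} if none of the polynomials $p_{a,b}$ vanishes there and no $M_w$ with $|w|\ge1$ has an eigenvalue $\pm 1$. The trace of $M_w$ is monic in $t$ of degree $|w|$. Hence the non-generic points lie in countably many algebraic hypersurfaces, and there are countably many on each line (\ref{eq:line}).

We say that {\em property $P(m,\ee)$} holds if no orbit following any word has three indices $i<j<k\le i+m$ with $|x_i|,|x_j|,|x_k| \le \ee$. By Lemma \ref{le:three}, if $t$ is generic then for every $m$ there is $\ee>0$ such that $P(m,\ee)$ holds throughout $[t-\ee,t+\ee]$. In particular each orbit of $f$ then meets $\Sigma$ at most twice.

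Let $K$ be a compact set with $f(K)=K$. Let $\hat{K}$ be the compact set of pairs $(z,\cS)$, where $z \in K$ and $\cS$ is a bi-infinite itinerary of $z$, and let $\hat{f}(z,\cS) = (f(z),\cS^{(1)})$. Write $X(K)$ for the set of these itineraries and $M_n = A_{\cS_{n-1}} \cdots A_{\cS_0}$. By a {\em measure on $K$} we mean an $\hat{f}$-invariant probability measure $\nu$ on $\hat{K}$. Every shift-invariant probability measure on $X(K)$ is the projection of one of these. The largest Lyapunov exponent of $\nu$ is
\[
\lambda(\nu) = \lim_{n \to \infty} \frac{1}{n} \int \log \|M_n\| \,d\nu = \inf_{n} \frac{1}{n} \int \log \|M_n\| \,d\nu .
\]
A {\em sink} is a periodic solution that avoids $\Sigma$ and has both multipliers inside the unit circle. Basins of sinks are open and disjoint, so there are at most countably many sinks.

\begin{lemma}[Negative exponents]
At a generic parameter point:
\begin{enumerate}[label=\roman*)]
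\item every ergodic measure with $\lambda(\nu)<0$ is carried by a sink;
\item every weak limit $\nu$ of the measures carried by a sequence of distinct sinks in $K$ gives zero mass to the basin of each sink, and $\lambda(\nu) \ge 0$.
\end{enumerate}
\label{le:negative}
\end{lemma}

\begin{proof}
(i) By Poincar\'e recurrence $\nu$ gives zero mass to $\Sigma$. Choose $m$ with $\int \log \|M_m\| \,d\nu < 0$. Let $\psi_r(z)$ be the logarithm of the Lipschitz constant of $f^m$ on the open ball of radius $r$ about $z$. These functions are uniformly bounded and converge $\nu$-almost everywhere to $\log\|M_m\|$ as $r \to 0$. Fix $r$ with $\int \psi_r \,d\nu<0$.

By the ergodic theorem there is an $f^m$-recurrent point $z$, whose orbit is equidistributed according to $\nu$, such that $s_k = \sum_{i<k} \psi_r(f^{mi}(z)) \to -\infty$. Let $U$ be the closed ball about $z$ of radius $\frac{r}{2} \exp(-\sup_{k\ge0} s_k)$. By induction, $f^{mk}$ has Lipschitz constant at most $e^{s_k}$ on $U$. At a sufficiently late and close return of $z$, the map $f^{mk}$ is therefore a contraction of $U$ into itself. So $z$ converges to a periodic solution, which carries $\nu$. This solution avoids $\Sigma$ and has negative exponent, so it is a sink.

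(ii) The basin of a given sink is open and contains no other periodic solution, so its $\nu$-mass is zero. By (i), almost every ergodic component of $\nu$ has non-negative exponent.
\end{proof}

\begin{lemma}[Boundedness]
Every generic parameter point with $\delta_L,\delta_R<1$ has a neighborhood in which all bounded bi-infinite orbits of $f$ lie in one fixed ball.
\label{le:bounded}
\end{lemma}

\begin{proof}
Otherwise there are bounded orbits, at parameter points converging to the given one, whose largest norms tend to infinity. Rescale and shift them, and pass to a limit. This gives a bounded orbit $\{z_i\}_{i \in \mathbb{Z}}$, with $z_0 \ne 0$, of (\ref{eq:f}) with $\mu=0$.

That map induces an orientation-preserving homeomorphism $g$ of the circle of rays. It is piecewise smooth, with derivative $\delta_J/\|A_J u\|^2$ at a unit vector $u$. Let $\theta_i$ be the ray through $z_i$. The one-sided derivatives of $g^n$ at $\theta_{-n}$ are at most $\max(\delta_L,\delta_R)^n \|z_{-n}\|^2/\|z_0\|^2$, so they decay exponentially.

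Suppose $g$ has irrational rotation number. Then it is uniquely ergodic with a non-atomic measure, and $\log g'$ is bounded with at most two discontinuities. So $\frac{1}{n} \log (g^n)'$ converges uniformly to a constant. The constant is zero because $(g^n)'$ has mean one. This contradicts the decay.

Hence, for some $k\ge1$, the sequence $\theta_{-kn}$ converges monotonically to a fixed point $\theta_*$ of $g^k$. If $\theta_0 \ne \theta_*$, the derivative of $g^k$ on the relevant side of $\theta_*$ is at least one, which again contradicts the decay. So $\theta_0$ is periodic, and $z_0$ is an eigenvector of some $M_w$ with positive eigenvalue. As the orbit is bounded in both directions, the eigenvalue is $1$. This contradicts genericity.
\end{proof}

A closed, shift-invariant set $X$ of sequences is {\em dominated} if it carries continuous line fields $E^s$ and $E^c$, invariant under the matrices $A_{\cS_0}$, such that
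\[
\|M_n|_{E^s}\| \le C e^{-bn} \|M_n|_{E^c}\| \qquad \text{for all } n \ge 0,
\]
for some $C,b>0$. It is {\em hyperbolic} if in addition $E^s$ is contracted and $E^c$ is expanded at uniform exponential rates. We apply these terms to $K$ when they hold for $X(K)$. Let $X^{[N]}$ be the set of sequences all of whose subwords of length $N$ occur in $X$. These sets decrease to $X$. We use two standard facts.
\begin{enumerate}[label=(D\arabic*)]
\item $X$ is dominated if there are $b,C>0$ such that $\ell(w) \ge b|w| - C$ for all words occurring in $X$. This is Yoccoz's criterion for continuous ${\rm SL}(2,\mathbb{R})$ cocycles over a homeomorphism of a compact space \cite{Yo04}.
\item If $X$ is dominated (or hyperbolic), then so is $X^{[N]}$ for some $N$ and all nearby parameter values. The line fields depend continuously on the sequence and the parameters. This is the persistence of strictly invariant cone fields, see \cite{Yo04,AvBo10}.
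\end{enumerate}
On a dominated set $E^c(\cS)$ depends only on the symbols $\cS_i$ with $i<0$, and the angle between $E^s$ and $E^c$ is bounded below. So the continuous function $\varphi(\cS) = \log \|A_{\cS_0}|_{E^c(\cS)}\|$ satisfies
\begin{equation}
\log\|M_n\| = \sum_{i<n} \varphi(\cS^{(i)}) + O(1), \qquad \lambda(\nu) = \int \varphi \,d\nu .
\label{eq:phi}
\end{equation}
We also use the fact that, for a continuous function on a compact dynamical system, the smallest time average over $n$ steps converges to the smallest integral against an invariant measure.

\section{The dynamics at typical parameter values}
\label{sec:main}

A compact invariant set $K$ is {\em dissipative} if there are $\rho \ge 1$ and $c>0$ such that
\begin{equation}
\det M_u \le \rho\, e^{-2c|u|}
\label{eq:diss}
\end{equation}
for every word $u$ occurring in $X(K)$. This is automatic when $\delta_L,\delta_R<1$. Let $K_0$ denote $K$ with the basins of all sinks removed.

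An {\em attractor} is a set $\cA = \bigcap_{n \ge 0} f^n(U)$, where $U$ is compact with $f(U) \subset {\rm int}(U)$, such that $\cA$ is the $\omega$-limit set of one of its points. Its {\em exponent} $\lambda(\cA)$ is the infimum of $\lambda(\nu)$ over measures on $\cA$. Distinct attractors have disjoint open basins. In particular, an attractor in $K$ is either a sink or a subset of $K_0$.

\begin{theorem}
Fix $\delta_L,\delta_R>0$ and $\Delta \in \mathbb{R}$. For Lebesgue almost every $t$ in (\ref{eq:line}), every dissipative compact invariant set $K$ of (\ref{eq:f}) has the following properties.
\begin{enumerate}[label=\roman*),ref=\roman*]
\item \label{it:dom}
There are finitely many sinks such that the set $K_*$, obtained by removing their basins from $K$, is dominated. On $K_*$ the line $E^c$ is nowhere parallel to $\Sigma$.
\item \label{it:finite}
For every $\eta>0$, only finitely many attractors $\cA \subset K$ have $|\lambda(\cA)| \ge \eta$.
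\item \label{it:alt}
Exactly one of the following holds.
\begin{enumerate}
\item[(H)] $K$ contains finitely many attractors, and $K_0$ is hyperbolic.
\item[(N)] $K$ carries a non-atomic ergodic measure with $\lambda(\nu)=0$.
\end{enumerate}
The itinerary process of any measure as in (N) has zero entropy.
\end{enumerate}
\label{th:main}
\end{theorem}

When both pieces of the map contract area the result is global.

\begin{theorem}
Let $\Xi = \{ (\tau_L,\delta_L,\tau_R,\delta_R) \in \mathbb{R}^4 : 0<\delta_L,\delta_R<1 \}$, and let $K$ be the set of all points whose bi-infinite orbits are bounded. There is an open, dense set $\Xi_0 \subset \Xi$ of full Lebesgue measure such that:
\begin{enumerate}[label=\alph*)]
\item throughout $\Xi_0$, the set $K$ is compact and satisfies (\ref{it:dom});
\item at every generic point of $\Xi_0$, it also satisfies (\ref{it:finite}) and (\ref{it:alt});
\item $\Xi \setminus \Xi_0$ meets each bounded segment of each line (\ref{eq:line}) in a set of Hausdorff dimension less than one;
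\item if (H) holds at a generic point, then at all nearby points $K_0$ is hyperbolic and the number of sinks is unchanged.
\end{enumerate}
\label{th:global}
\end{theorem}

Some remarks precede the proofs. In Theorem \ref{th:global} the set $K$ contains every attractor of $f$. At points of $\Xi_0$ only finitely many periodic solutions have non-real multipliers. There are also no subsumed homoclinic connections, since these would force $E^c=E^s$ somewhere. For each $\eta>0$, the parameter points of $\Xi$ with infinitely many attractors satisfying $|\lambda(\cA)|\ge\eta$ form a set that is both null and meager. Part (d) says that chaos in case (H) is automatically robust.

The infinite sequences of \cite{Si14} accumulate on a periodic solution with $\det M_w=1$, so they do not lie in a dissipative set. This is exactly the situation in which the two rates of \S\ref{sec:count} balance.

\section{Counting itineraries}
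\label{sec:count}

Fix a line (\ref{eq:line}), a compact interval $\cI$ of values of $t$, and constants $\rho \ge 1$ and $c>0$. In this section $C$ denotes constants depending only on these data and $\mu$.

Say that $w$ is {\em realized} at $t$ if it is followed by an admissible orbit in the ball $\|z\| \le \rho$, and all of its subwords satisfy (\ref{eq:diss}). Subwords of realized words are realized. Define
\[
G_w(t) = \max_{0 \le i \le j \le |w|} \log \|M_{w[i,j)}\| \ge 0 .
\]

\begin{lemma}[Counting]
Let $m \ge 1$, $0<\ee\le1$ and $T \subset \cI$. Suppose $P(m,\ee)$ holds at every point within $\ee$ of $T$. Then for $n\ge1$ and $G\ge0$, the number of words of length $n$ that are realized with $G_w(t) \le G$ at some $t \in T$ is at most
\[
C n\, \ee^{-3}\, 4^{n/m}\, e^{2G}.
\]
\label{le:count}
\end{lemma}

\begin{proof}
For each such word choose a value $t$ and an orbit $z_0,\ldots,z_n$ realizing it. Matrices below are evaluated at this $t$. Let $r_j = e_1^{\sf T} M_{w[0,j)}$. Let $V_w$ be the set of $(z_0',t') \in \mathbb{R}^3$ with
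\[
|r_j (z_0'-z_0)| \le \frac{\ee}{2} \quad (0 \le j \le n), \qquad |t'-t| \le \frac{\ee\, e^{-G}}{2n(\rho+1)} .
\]
Since $r_0 = (1,0)$ and $r_1 = (\tau_{w_0},1)$, all the sets $V_w$ lie in one bounded region. We bound their volumes from below and their overlaps from above.

For $i<j$,
\[
|\det(r_i,r_j)| = \det M_{w[0,i)} \, \big| e_1^{\sf T} M_{w[i,j)} e_2 \big| \le \rho\, e^G .
\]
Choose $i,j$ to maximize the left side, which is then at least $|\det(r_0,r_1)|=1$. By Cramer's rule every $r_k$ is a combination of $r_i$ and $r_j$ with coefficients in $[-1,1]$. So the conditions on $z_0'$ hold on the parallelogram where $|r_i(z_0'-z_0)|$ and $|r_j(z_0'-z_0)|$ are at most $\ee/4$. Its area is at least $\ee^2 e^{-G}/(4\rho)$. Therefore
\begin{equation}
{\rm vol}(V_w) \ge \frac{\ee^3 e^{-2G}}{Cn}.
\label{eq:vol}
\end{equation}

Given $(z_0',t') \in V_w$, let $\{z_j'\}$ follow $w$ at the parameter value $t'$. Then
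\[
z'_{j+1}-z_{j+1} = A_{w_j}(z_j'-z_j) + (t'-t) x_j' e_1,
\]
and so
\[
x_j' - x_j = r_j(z_0'-z_0) + (t'-t) \sum_{i<j} x_i' \, e_1^{\sf T} M_{w[i+1,j)} e_1 .
\]
By induction $|x_j'-x_j| \le \ee$ for all $j$. Thus $\{z_j'\}$ is $\ee$-admissible.

Now fix a point $(z_0',t')$ lying in some $V_w$. The words along which $z_0'$ has an $\ee$-admissible orbit form a binary tree, which branches only where $|x_j'| \le \ee$. By $P(m,\ee)$, each path of length $n$ has at most $2\lceil n/m \rceil$ branch points. Hence at most $4^{\lceil n/m \rceil}$ of the sets $V_w$ contain $(z_0',t')$. Together with (\ref{eq:vol}) this proves the lemma.
\end{proof}

For a word of length $n \ge 2$, consider the four solutions $v_0,\ldots,v_n$ of $v_{j+1} = B_{w_j} v_j$ in which either $v_0$ or $v_n$ is prescribed to be $e_1$ or $e_2$. Let $v_*$ be the vector at the end that is not prescribed. Define $h_w(t)$ to be the largest of the four values of
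\[
\log \frac{\max_j \|v_j\|}{\|v_*\|} .
\]

\begin{lemma}[Transversality]
For every $H$, the set $\{ t \in \cI : h_w(t) \ge H \}$ is covered by at most $Cn$ intervals, each of length at most $Cn e^{-2H}$.
\label{le:trans}
\end{lemma}

\begin{proof}
Fix one of the four solutions, and use dots for derivatives in $t$. We have $\det B_J=1$ and $B_J^{-1} \dot{B}_J = e_2 e_1^{\sf T}$. Therefore
\[
\det(v_{j+1},\dot{v}_{j+1}) = \det(v_j,\dot{v}_j) + (e_1^{\sf T} v_j)^2 .
\]
At the prescribed end $\dot{v}_j=0$. So the argument $\theta(t)$ of $v_*$ is monotone, with
\[
|\dot\theta| = \frac{1}{\|v_*\|^2} \sum_{j=0}^{n-1} (e_1^{\sf T} v_j)^2 .
\]
For $1 \le j \le n-1$, the second component of $v_j$ is $-\sqrt{\delta_{w_{j-1}}}\, e_1^{\sf T} v_{j-1}$. Also $\|v_0\| \le C\|v_1\|$ and $\|v_n\| \le C\|v_{n-1}\|$. Hence the sum is at least $\max_j \|v_j\|^2/C$, and it suffices to cover the sets $\{ |\dot\theta| \ge e^{2H}/C \}$.

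The components of $v_*$ are polynomials in $t$ of degree at most $n$, and one of them is not identically zero. It vanishes each time $\theta$ advances by $\pi$, so the total variation of $\theta$ is at most $\pi(n+1)$. Each of our sets therefore has measure at most $C\pi(n+1)e^{-2H}$. It is defined by a polynomial inequality of degree at most $2n$, so it has at most $2n+1$ components.
\end{proof}

\begin{proposition}
Let $0<s<1$. For all $t \in \cI$ outside a set of zero $s$-dimensional Hausdorff measure, there is a constant $C_t$ such that every word of length $n \ge 2$ realized at $t$ satisfies
\begin{equation}
h_w(t) \le \frac{G_w(t)}{s} + C_t\, n^{4/5}.
\label{eq:hG}
\end{equation}
\label{pr:BC}
\end{proposition}

\begin{proof}
Recall that if a sequence of intervals has summable $s^{\rm th}$ powers of lengths, then the points covered infinitely often have zero $s$-dimensional measure.

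Let $Z_m$ be the set of real parts of the roots of all the polynomials $p_{a,b}$ with $b \le m$. It has at most $m^3 2^m$ points. Put
\[
T_m = \{ t \in \cI : {\rm dist}(t,Z_m) \ge 2e^{-m^2} \}, \qquad \ee_m = e^{-2m^3}.
\]
Outside a set of zero $s$-dimensional measure, each $t\in\cI$ lies in $T_m$ for all large $m$. The polynomials are monic, so within $\ee_m$ of $T_m$ they have modulus at least $e^{-m^3}$. By Lemma \ref{le:three}, $P(m,\ee_m)$ holds there when $m$ is large.

Given a large $n$, take $m = \lceil n^{1/4} \rceil$. For an integer $G \ge 0$, let $F_{n,G}$ be the set of $t \in T_m$ at which some word of length $n$ is realized with
\[
G_w(t) \le G \qquad \text{and} \qquad h_w(t) \ge \frac{G}{s} + n^{4/5}.
\]
By Lemma \ref{le:count} at most $\exp(2G + Cn^{3/4})$ words are involved. By Lemma \ref{le:trans}, $F_{n,G}$ is covered by intervals for which the $s^{\rm th}$ powers of the lengths sum to at most
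\[
e^{2G + Cn^{3/4}} \cdot Cn \cdot \left( Cn\, e^{-2G/s - 2n^{4/5}} \right)^s \le C n^2 e^{Cn^{3/4} - 2s n^{4/5}} .
\]
As $G_w \le Cn$, only values $G \le Cn$ are needed. The bound is summable over these pairs $(n,G)$. So outside a second set of zero $s$-dimensional measure, $t$ lies in only finitely many of the $F_{n,G}$. Taking $G = \lceil G_w(t) \rceil$ gives (\ref{eq:hG}) for all large $n$, and the remaining words are absorbed into $C_t$.
\end{proof}

\section{Almost additivity of matrix norms}
\label{sec:additive}

We now use dissipation. Choose $\Lambda \ge c$ with $\|B_L\|,\|B_R\| \le e^\Lambda$ on $\cI$. For a realized word $u$ we have $\ell(u) \le \Lambda|u|$, so by (\ref{eq:diss})
\[
\log\|M_u\| \le \ell(u) - c|u| + \tfrac12 \log\rho \le \left( 1-\frac{c}{\Lambda} \right) \ell(u) + \tfrac12 \log \rho .
\]
Fix $s$ with $1-c/\Lambda<s<1$, and put $q = (1-c/\Lambda)/s<1$. Fix a value of $t$ for which Proposition \ref{pr:BC} holds with this $s$. From now on constants may depend on $t$. Every realized word of length $n\ge2$ then satisfies
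\begin{equation}
h_w \le q \max_{0 \le i \le j \le n} \ell(w[i,j)) + C n^{4/5}.
\label{eq:key}
\end{equation}

Given a word of length $n$, write $d(i,j) = d(j,i) = \ell(w[i,j))$ for $0\le i \le j\le n$. Since $\|B^{-1}\| = \|B\|$ in ${\rm SL}(2,\mathbb{R})$, the function $d$ satisfies the triangle inequality. Also $d(i,i+1) \le \Lambda$. We write $\alpha \lesssim \beta$ to mean $\alpha \le \beta + C\log(n+1)$.

The next lemma is a matrix form of the fact that a path in the hyperbolic plane passes logarithmically close to every point of the geodesic joining its ends \cite[III.H.1]{BrHa99}.

\begin{lemma}
For $0 \le i \le j \le n$,
\[
d(i,j) \lesssim d(0,i) + d(0,j) - 2 \min_{i \le l \le j} d(0,l).
\]
\label{le:tree}
\end{lemma}

\begin{proof}
Put $N_l = B_{w[0,l)}$, $d_l = d(0,l)$ and $r = \min_{i \le l \le j} d_l$. Let $u_l$ be a unit vector with $\|N_l u_l\| = e^{-d_l}$. For $i \le l<j$,
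\[
e^{d_l} |\sin \angle(u_l,u_{l+1})| \le \|N_l u_{l+1}\| \le e^{\Lambda - d_{l+1}}.
\]
Summing over $l$, the angle $\vartheta$ between $u_i$ and $u_j$ satisfies $|\sin\vartheta| \le n e^{\Lambda-2r}$.

By the singular value decompositions of $N_i$ and $N_j$, in suitable orthonormal bases the entries of $N_j N_i^{-1}$ have moduli
\[
e^{\pm(d_j-d_i)} |\cos\vartheta| \qquad \text{and} \qquad e^{\pm(d_i+d_j)} |\sin\vartheta| .
\]
As $|d_j-d_i| \le d_i+d_j-2r$, each is at most $n e^{\Lambda} e^{d_i+d_j-2r}$. Finally $d(i,j) = \log\|N_j N_i^{-1}\|$.
\end{proof}

\begin{proposition}
There are $\gamma<1$ and $C$ such that, whenever the concatenation $uv$ is realized at $t$,
\[
\log\|M_{uv}\| \ge \log\|M_u\| + \log\|M_v\| - C |uv|^\gamma .
\]
\label{pr:additive}
\end{proposition}

\begin{proof}
Let $D(n)$ be the maximum of
\[
\tfrac12 \big( d(i,j) + d(j,k) - d(i,k) \big)
\]
over all realized words and all $i \le j \le k \le i+n$. Determinants are multiplicative, so it suffices to prove $D(n) \le Cn^\gamma$. The triangle inequality gives, for $i \le j \le k$,
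\begin{equation}
d(i,j) - d(i,k) \le D(k-i), \qquad d(j,k) - d(i,k) \le D(k-i).
\label{eq:drop}
\end{equation}

{\em Step 1: a subword along which the norm rises by $D(n)$ and falls back.}
Take a realized word and indices $0 \le p \le k \le n$ with $2D(n) = d(0,p)+d(p,k)-d(0,k)$. Let $b$ minimize $d(0,\cdot)$ over $[p,k]$, and put $r = d(0,b)$. Lemma \ref{le:tree}, applied to $[p,k]$, gives
\[
D(n) \lesssim d(0,p) - r.
\]
Let $a$ be the last index in $[0,p]$ with $d(0,a) \le r$. Then $d(0,l) \ge r-\Lambda$ for all $l \in [a,b]$. For these $l$, the triangle inequality and Lemma \ref{le:tree} give
\begin{equation}
d(0,l)-r \le d(a,l) \lesssim d(0,l)-r, \qquad
d(0,l)-r \le d(l,b) \lesssim d(0,l)-r.
\label{eq:rebase}
\end{equation}
In particular $d(a,b) \lesssim 0$ and $D(n) \lesssim d(a,p)$.

If $b-a \le 1$ then $D(n) \lesssim 0$, and (\ref{eq:rec}) below is immediate. Otherwise let $w' = w[a,b)$. One of $e_1$, $e_2$ is stretched by at least $e^{d(a,p)}/\sqrt2$ under $B_{w[a,p)}$, and by at most $e^{d(a,b)}$ under $B_{w'}$. Hence
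\begin{equation}
D(n) \lesssim h_{w'} .
\label{eq:Dh}
\end{equation}

{\em Step 2: norms within this subword.}
Let $a \le i \le j \le b$, and let $l$ minimize $d(0,\cdot)$ over $[i,j]$. By Lemma \ref{le:tree}, (\ref{eq:rebase}) and (\ref{eq:drop}), in that order,
\begin{align*}
d(i,j) &\lesssim \big( d(0,i)-d(0,l) \big) + \big( d(0,j)-d(0,l) \big) \\
&\lesssim \big( d(a,i)-d(a,l) \big) + \big( d(j,b)-d(l,b) \big) \\
&\le D(l-a) + D(b-l).
\end{align*}

{\em Step 3: induction on scales.}
Apply (\ref{eq:key}) to $w'$. With (\ref{eq:Dh}) and Step 2 this gives
\begin{equation}
D(n) \le q \max_{n_1+n_2 \le n} \big( D(n_1)+D(n_2) \big) + Cn^{4/5}.
\label{eq:rec}
\end{equation}
Choose $\gamma \in [\frac45,1)$ with $q\,2^{1-\gamma}<1$, and let $D^*_N = \max_{1 \le n \le N} D(n)/n^\gamma$, which is finite. We have $D(0)=0$ and $n_1^\gamma+n_2^\gamma \le 2^{1-\gamma} n^\gamma$. So (\ref{eq:rec}) implies
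\[
D^*_N \le q\,2^{1-\gamma} D^*_N + C .
\]
Thus $D^*_N$ is bounded independently of $N$.
\end{proof}

\section{Verification of domination}
\label{sec:dom}

\begin{proof}[Proof of Theorem \ref{th:main}(\ref{it:dom})]
Discard the non-generic values of $t$. Discard also the exceptional set of Proposition \ref{pr:BC} for each interval $\cI = [-k,k]$ with $k \in \mathbb{Z}^+$, each integer $\rho\ge1$ and each rational $c>0$, with $s$ chosen as in \S\ref{sec:additive}. In total a null set has been removed.

Let $t$ be a remaining value and let $K$ be dissipative. For suitable $\rho$ and $c$, every word occurring in $X(K)$ is realized. So (\ref{eq:key}) and Proposition \ref{pr:additive} apply to these words. Let $a_n = \log\|M_n\|$, a continuous function on $\hat{K}$.

{\em Step 1: the exponent is continuous.}
We claim that there is $C'$ such that, for all $k,m \ge 1$,
\begin{equation}
a_{km} \ge \sum_{i<k} a_m \circ \hat{f}^{im} - C' m^\gamma (k - k^\gamma).
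\label{eq:blocks}
\end{equation}
This is trivial for $k=1$. For $k \ge 2$ write $k = k_1+k_2$ with $k_1,k_2 \ge k/3$. Then $k_1^\gamma + k_2^\gamma - k^\gamma \ge \beta k^\gamma$, where $\beta = (1/3)^\gamma + (2/3)^\gamma - 1>0$. So Proposition \ref{pr:additive} gives the inductive step with $C' = C/\beta$.

Integrating (\ref{eq:blocks}) and letting $k \to \infty$, we obtain
\[
\frac1m \int a_m \,d\nu - C' m^{\gamma-1} \le \lambda(\nu) \le \frac1m \int a_m \,d\nu
\]
for every measure on $K$. Thus $\lambda$ is a uniform limit of weakly continuous functions of $\nu$, and so is continuous.

{\em Step 2: removal of finitely many sinks.}
By Step 1 and Lemma \ref{le:negative}(ii), only finitely many sinks in $K$ have exponent at most $-c/2$. Remove their basins from $K$ to obtain a compact invariant set $K_*$. By Lemma \ref{le:negative}(i), every measure on $K_*$ has $\lambda(\nu) \ge -c/2$.

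{\em Step 3: uniform growth.}
Apply (\ref{eq:blocks}) starting at each of the times $0,\ldots,m-1$, and average. The incomplete blocks at the two ends cost at most $Cm$. So for $n \ge 2m$,
\[
a_n \ge \frac1m \sum_{i=0}^{n-m} a_m \circ \hat{f}^i - C' n m^{\gamma-1} - Cm .
\]
Every measure on $K_*$ has $\frac1m\int a_m\,d\nu \ge -c/2$. Therefore
\[
\liminf_{n \to \infty} \frac1n \min_{\hat{K}_*} a_n \ge -\frac{c}{2} - C' m^{\gamma-1}.
\]
Taking $m$ large shows that $a_n \ge -3cn/4$ on $\hat{K}_*$ for all large $n$. By (\ref{eq:diss}), every word occurring in $X(K_*)$ satisfies
\begin{equation}
\ell(w) \ge \frac{c|w|}{4} - C.
\label{eq:growth}
\end{equation}
By (D1), $K_*$ is dominated.

{\em Step 4: transversality to $\Sigma$.}
Suppose $e_2 \in E^c(\cS)$ for some $\cS \in X(K_*)$, and let $w = \cS_{-n} \cdots \cS_{-1}$. By (\ref{eq:phi}), the solution of $v_{j+1} = B_{w_j} v_j$ with $v_n = e_2$ has $\|v_0\| \le Ce^{-\ell(w)}$. Hence $h_w \ge \ell(w)-C$. Also by (\ref{eq:phi}), $\ell$ is additive on words of $X(K_*)$ up to a bounded error. Since $\ell \ge 0$, every subword $u$ of $w$ has $\ell(u) \le \ell(w)+C$. Now (\ref{eq:key}) gives $(1-q)\ell(w) \le Cn^{4/5}$, which contradicts (\ref{eq:growth}) for large $n$.
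\end{proof}

\section{The number of attractors}
\label{sec:attr}

In this section we assume only that the parameter point is generic, that $K$ is dissipative, and that (\ref{it:dom}) holds. Note that $K_0 \subset K_*$ is compact and invariant. By Lemma \ref{le:negative}(i), every measure on $K_0$ has $\lambda(\nu) \ge 0$.

To count the attractors that are not sinks, we follow line segments as they are stretched and cut, in the manner of \cite{Mi80}.

\begin{lemma}
For every $\eta>0$ there are $r,\alpha>0$ and a bounded set $V$ with the following property. The basin of each attractor $\cA \subset K_0$ with $\lambda(\cA) \ge \eta$ contains two line segments of length $2r$ that have a common midpoint in $V$ and meet at an angle of at least $\alpha$.
\label{le:cross}
\end{lemma}

\begin{proof}
{\em Step 1: constants.}
Let $X = X(K_0)$. By (D2) and compactness, we can choose $N$ and $\alpha>0$ so that:
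\begin{itemize}
\item $Y = X^{[N]}$ is dominated;
\item on $Y$, the line $E^c$ makes an angle of at least $\alpha$ with both $E^s$ and $\Sigma$;
\item every invariant measure on $Y$ has $\int \varphi \,d\nu > -c/4$;
\item every word of length $N$ in $X$ has $\det M_w \le e^{-cN}$.
\end{itemize}
The third item gives a lower bound along $E^c$. The fourth then gives an upper bound along $E^s$. Thus for some $C_0\ge1$, on $Y$,
\begin{equation}
\|M_n|_{E^c}\| \ge C_0^{-1} e^{-cn/4}, \qquad \|M_n|_{E^s}\| \le C_0 e^{-3cn/4}.
\label{eq:rates}
\end{equation}
By compactness, $K_0$ has a bounded neighborhood $V$ such that every itinerary of length $N$ of a point of $V$ occurs in $X$.

Choose $m$ with $\log 9 < m \min(\eta,c/4)$, and $\ee$ such that $P(m,\ee)$ holds. Let $\Gamma \ge 1$ bound the norms of $A_L$, $A_R$ and their inverses, and put $r_0 = \ee\Gamma^{-m}/2$. None of these constants depends on $\cA$.

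{\em Step 2: pieces.}
The attractor $\cA$ has a forward invariant neighborhood $U \subset V$ within its basin. Choose $z \in \cA$ whose forward orbit avoids $\Sigma$, and an itinerary of $z$. Let $\sigma_0 \subset U$ be a closed segment through $z$ in the direction $E^c$. Take it of length at most $r_0$, and so short that its points share their first $N$ symbols with $z$. Then joining the past of $z$ to any forward itinerary of a point of $\sigma_0$ produces a sequence in $Y$.

A {\em piece} at time $n$ is the image under $f^n$ of a closed subsegment of $\sigma_0$ whose points share an itinerary of length $n$. It is a segment, and it is parallel to $E^c$ because $E^c$ depends only on the past.

We claim that each piece $\sigma$ of length $|\sigma| \le r_0$ contains a closed subsegment $\sigma'$ with
\begin{equation}
|\sigma'| \ge \frac{|\sigma|}{9}, \qquad {\rm dist}\left( f^j(\sigma'),\Sigma \right) \ge b|\sigma| \quad (0 \le j<m),
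\label{eq:step}
\end{equation}
where $b = \Gamma^{-m}\sin(\alpha)/18$.

Indeed, each set $f^j(\sigma)$ with $j<m$ has diameter at most $\ee/2$. By $P(m,\ee)$, all but at most two of these sets are at distance at least $\ee/2$ from $\Sigma$. Treat the exceptional times in increasing order. At each, the image of the part of $\sigma$ retained so far is a segment making an angle of at least $\alpha$ with $\Sigma$. One of its two outer thirds is separated from $\Sigma$, along the line of the segment, by at least one sixth of its length. Retain that third. This proves (\ref{eq:step}).

Define pieces $\sigma_k$ at times $km$ as follows. Let $\sigma_{k+1} = f^m(\sigma_k')$, shortened to length $r_0$ if it is longer. By nestedness there is $z_* \in \sigma_0$ with $f^{km}(z_*) \in \sigma_k'$ for all $k$. Let $\cS \in Y$ be its sequence. Then
\begin{equation}
|\sigma_{k+1}| \ge \min \left( r_0,\; \frac{|\sigma_k|}{9} \exp \sum_{i=km}^{km+m-1} \varphi(\cS^{(i)}) \right).
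\label{eq:length}
\end{equation}

{\em Step 3: a long piece.}
The orbit of $z_*$ converges to $\cA$. So every limit of the empirical measures of the sequences $\cS^{(i)}$ is carried by $X(\cA)$, and
\[
\liminf_{n\to\infty} \frac1n \sum_{i<n} \varphi(\cS^{(i)}) \ge \eta .
\]
Since $m\eta>\log 9$, (\ref{eq:length}) shows that the lengths cannot remain below $r_0$. Thus some piece $\sigma$ has length $r_0$. It lies in $U$.

{\em Step 4: a stable segment.}
Repeat the construction of Step 2 starting from the middle third of $\sigma$, and now count time from $\sigma$. Use the same notation for the new pieces, point and sequence. Apply (\ref{eq:length}) from the start, or from the most recent time at which the length was $r_0$. With (\ref{eq:rates}) and $\log 9<mc/4$ this gives
\[
|\sigma_k| \ge \frac{r_0}{3C_0}\, e^{-ckm/2}.
\]
By (\ref{eq:step}), ${\rm dist}(f^n(z_*),\Sigma) \ge b' e^{-cn/2}$ for all $n \ge 0$, where $b' = b r_0/(3C_0)$.

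Let $u \in E^s(\cS)$ with $\|u\| \le b'/(2C_0)$. By (\ref{eq:rates}), $\|M_n u\|$ is less than the distance from $f^n(z_*)$ to $\Sigma$. By induction, $f^n(z_*+u) = f^n(z_*) + M_n u$ for all $n$. Hence $z_*+u$ lies in the basin of $\cA$. The piece $\sigma$ extends at least $r_0/3$ on each side of $z_*$. So the lemma holds with $r = \min(r_0/3,\, b'/(2C_0))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(\ref{it:finite}) and (\ref{it:alt})]
By (\ref{eq:phi}), $\lambda$ is continuous on the measures on $K_*$. All but finitely many of the sinks in $K$ lie in $K_*$. So by Lemma \ref{le:negative}(ii), only finitely many have exponent at most $-\eta$.

Every other attractor lies in $K_0$ and has non-negative exponent. Suppose infinitely many have exponent at least $\eta$. Along a subsequence, the midpoints and directions of the segments in Lemma \ref{le:cross} converge. Then the first segment of one attractor meets the second segment of another. This is impossible because the basins are disjoint, so (\ref{it:finite}) holds.

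Let $\lambda_0 \ge 0$ be the minimum of $\lambda$ over measures on $K_0$, with $\lambda_0=\infty$ if $K_0$ is empty.

Suppose $\lambda_0>0$. Then $E^c$ is uniformly expanded on $K_0$, and $E^s$ is uniformly contracted by (\ref{eq:diss}). If $K$ contained infinitely many sinks, their measures would have a limit with $\lambda \le 0$. By Lemma \ref{le:negative}(ii) this limit would be a measure on $K_0$, which is impossible. All other attractors have exponent at least $\lambda_0$, so they are finite in number by (\ref{it:finite}). Thus (H) holds. Each ergodic measure lies on a sink or on $K_0$, so (N) fails.

Suppose $\lambda_0=0$. Then (H) fails, and some ergodic measure $\nu$ has $\lambda(\nu)=0$. A periodic solution with zero exponent and $\det M_w<1$ has a multiplier $\pm1$, which genericity forbids. So $\nu$ is non-atomic and (N) holds.

Finally let $\nu$ be any measure as in (N). It is a measure on $K_0$. By (\ref{eq:phi}) and the ergodic theorem, for $\nu$-almost every sequence the word $w = \cS_0 \cdots \cS_{n-1}$ has $G_w = o(n)$. Fix $m \ge 1$ and $\theta>0$, and apply Lemma \ref{le:count} with $T=\{t\}$, $G=\theta n$ and $\ee$ small. It shows that a set of measure tending to one is covered by at most $Cn\ee^{-3} 4^{n/m} e^{2\theta n}$ words of length $n$. So the entropy of the itinerary process is at most $2\theta + (\log4)/m$, which is arbitrarily small.
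\end{proof}

\begin{proof}[Proof of Theorem \ref{th:global}]
Let $\Xi_0$ be the interior of the set of points of $\Xi$ at which $K$ is compact and satisfies (\ref{it:dom}). Then (a) holds by definition. Part (b) was proved in this section.

We show that $\Xi_0$ contains every generic point $\xi$ at which (\ref{it:dom}) holds. By Lemma \ref{le:bounded}, near $\xi$ the set $K$ consists of the points whose orbits stay in a fixed closed ball, so it is compact. The finitely many sinks in (\ref{it:dom}) persist. They have an open neighborhood $U$ that contains their continuations, and lies in the basins of these, at all nearby parameter points $\xi'$. Thus $K_*(\xi')$ is the set of points whose orbits stay in the ball and avoid $U$.

These conditions, and admissibility, are closed. So for each $N$ we have $X(K_*(\xi')) \subset X(K_*(\xi))^{[N]}$ when $\xi'$ is close enough to $\xi$. By (D2), property (\ref{it:dom}) holds near $\xi$. If (H) holds at $\xi$, the same argument applied to all of the sinks shows that the complement of their basins in $K$ remains hyperbolic. That set contains no further sinks, which proves (d).

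Now fix a line (\ref{eq:line}) in $\Xi$ and a compact interval $\cI$. Here (\ref{eq:diss}) holds for all words with $c = -\frac12 \log \max(\delta_L,\delta_R)$. So one value $s<1$ serves for every integer $\rho$ in \S\ref{sec:additive}. By Lemma \ref{le:bounded} and \S\ref{sec:dom}, all $t \in \cI$ outside a set of zero $s$-dimensional measure are generic and satisfy (\ref{it:dom}). This proves (c). By Fubini's theorem the open set $\Xi_0$ has full measure in $\Xi$, and hence is dense.
\end{proof}

\section{Conclusions}
\label{sec:conc}

We have shown that when the two-dimensional border-collision normal form preserves orientation and contracts area, it has a dominated splitting away from finitely many sinks on an open, dense, full measure set of parameter values. The cone fields on which proofs of robust chaos depend are therefore a typical feature of the map. The mechanism by which tangencies generate infinitely many sinks is confined to a closed null set. This differs sharply from the situation for smooth maps.

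The results stop short of Palis's finiteness conjecture for (\ref{eq:f}), because we have not shown that alternative (N) has measure zero. Theorem \ref{th:main} shows that (N) is the only remaining way in which a dissipative set can contain infinitely many attractors with positive probability. Under (N) the splitting is still dominated, so what remains is a question about zero entropy dynamics with a single neutral direction. The estimates of \S\ref{sec:count} act on exponential scales and do not detect it.

Several other questions remain. Lemma \ref{le:trans} uses $\delta_L,\delta_R>0$ to make an angle monotone, so orientation-reversing and non-invertible maps need a different transversality argument. When $\delta_L<1<\delta_R$, as in \cite{Si14}, invariant sets may carry measures that preserve area on average, and for these the two rates leave no margin. It would also be valuable to know which of the conclusions survive in higher dimensions, and when the nonlinear terms of a border-collision bifurcation are restored.

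\end{document}
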